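\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the lower bound for real moments of zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06}

\begin{abstract}
We give a short proof of the theorem of Radziwi\l\l{} and Soundararajan that the $2k$-th moment of the Riemann zeta function is at least $e^{-30k^4}T(\log T)^{k^2}$ for every real $k>1$, and we improve their constant. The Dirichlet polynomial used in H\"older's inequality is built by an induction in which one convolution identity controls all the truncations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent For each $k>0$, the moment
\[
M_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt
\]
is expected to have order $T(\log T)^{k^2}$. A lower bound of this order was proved by Ramachandra \cite{Ram} when $2k$ is an integer, and by Heath-Brown \cite{HB} when $k$ is rational. Rudnick and Soundararajan \cite{RuS} later treated rational moments in families of $L$-functions by applying H\"older's inequality to a twisted first moment. The survey \cite{Fl} gives a fuller history.

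Irrational $k>1$ were first reached unconditionally by Radziwi\l\l{} and Soundararajan \cite{RaS}, with the constant $e^{-30k^4}$. They expand the reciprocals of the H\"older exponents into unit fractions and attach a truncated power of $\zeta$ to each fraction. Most of their work goes into showing that these truncations cost only a constant factor. This takes Rankin's trick with a parameter for every truncation, followed by estimates for the resulting sums over primes and over the fractions. Heap and Soundararajan \cite{HS} found a second proof, which has a better constant and also covers $0<k<1$. They divide the primes into ranges defined by iterated logarithms, truncate an exponential series on each range, and use high moments to control the points where the truncation is inaccurate. Further proofs go through large deviations of $\log|\zeta|$; see \cite{AB, AC}.

The purpose of this note is to give a simpler proof for $k>1$. Write $d_z(n)$ for the Dirichlet coefficients of $\zeta(s)^z$, which are positive when $z>0$, and let
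\[
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j=0}^\infty\frac{d_k(p^j)^2}{p^j}.
\]

\begin{theorem}
Let $k>1$ be real. If $T$ is sufficiently large, then
\[
M_k(T)\ \ge\ \frac{a_k}{(21k)^{2k^2}}\,T(\log T)^{k^2}\ \ge\ e^{-8k^4}\,T(\log T)^{k^2}.
\]
\end{theorem}

We take the twisted first moment from \cite{RuS} and the unit fractions from \cite{RaS}, and as in \cite{HB} we evaluate our Dirichlet polynomials slightly to the right of the critical line. The new step is to compare their coefficients with a linear weight which, by the identity \eqref{key} below, survives every truncation with no loss. There are then no truncation errors to estimate or to sum. We need no information on the distribution of primes, no exceptional sets and no smoothing, and all off-diagonal terms are bounded trivially.

Since $\log a_k=-k^2\log\log k+O(k^2)$ for large $k$ (see \cite{CoGo}), the first constant in Theorem 1 has the shape $(Ck^2\log ek)^{-k^2}$ obtained in \cite{HS}. Larger constants are known for integers $k$; see \cite{CG, Sou, DP}. Our argument does not treat $k<1$. In Section 5 we show that the threshold for $T$ may be taken independent of $k$, and we adapt the proof to Dirichlet $L$-functions.

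\section{Proof of Theorem 1}

\noindent Let $T$ be large, and put
\[
x=T^{1/6},\qquad \sigma=\frac12+\frac{k^2}{\log x},\qquad
F(s)=\sum_{n=1}^\infty\frac{d_k(n)^2}{n^s},\qquad Z=F(2\sigma).
\]
The Euler factors of $G(s)=F(s)\zeta(s)^{-k^2}$ are $1+O_k(p^{-2\operatorname{Re}s})$. Hence $G$ is holomorphic near $s=1$, with $G(1)=a_k>0$. As $2\sigma-1=2k^2/\log x$, it follows that
\begin{equation}\label{Z}
Z\sim a_k\Big(\frac{\log T}{12k^2}\Big)^{k^2}
\qquad\text{and}\qquad
-F'(2\sigma)\sim\tfrac12 Z\log x
\qquad(T\to\infty).
\end{equation}

For $0<u\le1$ and all $n\ge 1$, define
\[
w_u(n)=d_{ku}(n)\Big(1-\frac{\log n}{u\log x}\Big).
\]
This weight is negative for $n>x^u$. Differentiating $\zeta(s)^{ku}$ shows that
\[
\sum_{n=1}^\infty\frac{w_u(n)}{n^s}=\zeta(s)^{ku}\Big(1+\frac{k}{\log x}\,\frac{\zeta'}{\zeta}(s)\Big)
\qquad(\operatorname{Re}s>1).
\]
The last factor does not depend on $u$. Therefore, with $*$ denoting Dirichlet convolution,
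\begin{equation}\label{key}
w_u=d_{k(u-v)}*w_v\qquad(0<v<u\le1).
\end{equation}

Call $A(s)=\sum_n c(n)n^{-s}$ \emph{$u$-admissible} if $c(n)=0$ for $n>x^{2u}$ and
\[
\max(0,w_u(n))\le c(n)\le d_{ku}(n)\qquad\text{for all }n.
\]
Such a polynomial will stand in for $\zeta(s)^{ku}$. We write
\[
\langle f\rangle=\frac2T\int_{T/2}^Tf(t)\,dt,\qquad
\|A\|_p=\big\langle|A(\sigma+it)|^p\big\rangle^{1/p},\qquad
B(s)=\sum_{n\le x}\frac{d_k(n)}{n^s},
\]
and consider
\[
\mathcal I=\big\langle\zeta(\tfrac12+it)\,A(\sigma+it)\,B(\sigma-it)\big\rangle .
\]
Admissibility is enough to make this mean value large.

\begin{lemma}
If $A$ is $(1-\frac1k)$-admissible, then $|\mathcal I|\ge Z/3$.
\end{lemma}

It is also compatible with the norm bound that H\"older's inequality requires.

\begin{lemma}
We have $\|B\|_2\le(2Z)^{1/2}$, and for every $0<u\le1$ there is a $u$-admissible polynomial $A_u$ with $\|A_u\|_{2/u}\le(2Z)^{u/2}$.
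\end{lemma}

Take $u=1-\frac1k$ and $A=A_u$. Since $\frac1{2k}+\frac u2+\frac12=1$, the lemmas and H\"older's inequality give
\[
\frac Z3\le\Big(\frac{2M_k(T)}{T}\Big)^{\frac1{2k}}\|A\|_{2/u}\|B\|_2
\le\Big(\frac{2M_k(T)}{T}\Big)^{\frac1{2k}}(2Z)^{1-\frac1{2k}}.
\]
Thus $M_k(T)\ge36^{-k}TZ$. The first inequality of the theorem now follows from \eqref{Z}, because $36\cdot12<21^2$. For the second, we have $(21k)^2\le e^{7k^2}$ and
\[
\log a_k\ge\sum_p\Big(k^2\log\Big(1-\frac1p\Big)+\log\Big(1+\frac{k^2}p\Big)\Big)
\ge-\Big(k^2+\frac{k^4}2\Big)\sum_{n\ge2}\frac1{n^2}\ge-k^4 .
\]
Here we used $\log(1-y)\ge-y-y^2$ for $0\le y\le\frac12$, and $\log(1+y)\ge y-y^2/2$ for $y\ge0$. \qed

\section{Proof of Lemma 2}

\noindent Distinct positive integers $m$ and $n$ satisfy $|\log(n/m)|\ge1/(2n)$, so that
\begin{equation}\label{orth}
\big\langle(n/m)^{it}\big\rangle=\mathbf 1_{m=n}+O(n/T).
\end{equation}
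By \eqref{orth} and Cauchy--Schwarz, any sum $\sum_{n\le x^2}b(n)n^{-it}$ has mean square $(1+O(x^4/T))\sum|b(n)|^2\le2\sum|b(n)|^2$. Now let $r$ be a positive integer and suppose that $y^r\le x^2$. The $r$-th power of $\sum_{n\le y}d_{k/r}(n)n^{-s}$ has length at most $x^2$, and its coefficients lie between $0$ and $d_k(n)$. Hence
\begin{equation}\label{even}
\Big\|\sum_{n\le y}\frac{d_{k/r}(n)}{n^s}\Big\|_{2r}\le(2Z)^{\frac1{2r}}.
\end{equation}
The case $r=1$, $y=x$ is the bound for $B$.

If $x^u<2$ we may take $A_u=1$, since then $w_u(1)=1$ and $w_u(n)<0$ for $n\ge2$. Any $u$ is brought into this range by finitely many halvings. By induction, we may therefore assume that $A_v(s)=\sum_n c_v(n)n^{-s}$ has been constructed for all $0<v\le u/2$.

Let $r=\lfloor1/u\rfloor+1$ and $v=u-1/r$. Then $1<ru\le2$, and so $0<v\le u/2$. Define
\[
A_u(s)=\sum_n\frac{c_u(n)}{n^s}=A_v(s)\sum_{n\le x^u}\frac{d_{k/r}(n)}{n^s}.
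\]
This has length at most $x^{2v+u}\le x^{2u}$, and $0\le c_u\le d_{k/r}*d_{kv}=d_{ku}$. If $n>x^u$, then $c_u(n)\ge0>w_u(n)$. If $n\le x^u$, then no divisor of $n$ is removed by the truncation, and \eqref{key} gives
\[
c_u(n)=(d_{k/r}*c_v)(n)\ge(d_{k/r}*w_v)(n)=w_u(n).
\]
So $A_u$ is $u$-admissible. Finally $\frac u2=\frac v2+\frac1{2r}$, and H\"older's inequality together with \eqref{even} for $y=x^u$ yields
\[
\|A_u\|_{2/u}\le\|A_v\|_{2/v}\,(2Z)^{\frac1{2r}}\le(2Z)^{u/2}.
\]
This completes the induction. \qed

\section{Proof of Lemma 1}

\noindent Write $A(s)=\sum_m c(m)m^{-s}$. We insert into $\mathcal I$ the classical approximation \cite[Theorem 4.11]{Tit}
\[
\zeta(\tfrac12+it)=\sum_{\ell\le T}\ell^{-\frac12-it}+O(T^{-\frac12})\qquad(T/2\le t\le T),
\]
and apply \eqref{orth} to each term $(n/(\ell m))^{it}$. This gives
\[
\mathcal I=\sum_{n\le x}\frac{d_k(n)}{n^\sigma}\sum_{\ell m=n}\frac{c(m)}{\ell^{1/2}m^\sigma}
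+O\big(xT^{-\frac12}A(\sigma)B(\sigma)\big).
\]
By Cauchy--Schwarz, $A(\sigma)\le xZ^{1/2}$ and $B(\sigma)\le x^{1/2}Z^{1/2}$. The error term is thus $O(T^{-1/12}Z)$.

In the main term everything is non-negative, and $\ell^{-1/2}\ge\ell^{-\sigma}$. Moreover $d_1*c\ge d_1*w_{1-1/k}=w_1$ by \eqref{key}, and $w_1(n)<0$ for $n>x$. The main term is therefore at least
\[
\sum_{n\le x}\frac{d_k(n)w_1(n)}{n^{2\sigma}}
\ge\sum_{n=1}^\infty\frac{d_k(n)^2}{n^{2\sigma}}\Big(1-\frac{\log n}{\log x}\Big)
=Z+\frac{F'(2\sigma)}{\log x}.
\]
By \eqref{Z} this is $(\frac12+o(1))Z$, and so $|\mathcal I|\ge Z/3$ for large $T$. \qed

\section{Remarks}

\noindent Unwinding the induction gives the greedy expansion $1-\frac1k=\sum_j1/r_j$ used in \cite{RaS}. There the series for $\zeta^{k/r_j}$ is cut off at an exponent proportional to the term $1/r_j$. Here the exponent is proportional to the tail $u_j=\sum_{i\ge j}1/r_i$, which puts the cut exactly where $w_{u_j}$ changes sign. This is why the single factor $1-\log n/\log x$ pays for all the truncations, however many there are. The weight is the Riesz weight familiar from Selberg's mollifier. Its use here was suggested by the ballot theorem of Tak\'acs \cite{Tak}, in which the probability that a random increasing path stays below a line is a linear function of its endpoint.

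Theorem 1 in fact holds for all $k>1$ and $T\ge T_0$, with $T_0$ absolute. The implied constants in Sections 3 and 4 are absolute, so it suffices to replace \eqref{Z} by the inequalities
\begin{equation}\label{unif}
F(s)\ge\frac{a_k}{(s-1)^{k^2}},\qquad-\frac{F'}{F}(s)\le\frac{k^2}{s-1}\qquad(s>1).
\end{equation}
To prove these, let $f(y)=\sum_jd_k(p^j)^2y^j$. The ratio of consecutive coefficients is $(k+j)^2/(1+j)^2\le(k^2+j)/(1+j)$, whence $(1-y)f'(y)\le k^2f(y)$ for $0\le y<1$. Thus $(1-y)^{k^2}f(y)$ is non-increasing, and $G(s)$ is non-decreasing for $s\ge1$. Now \eqref{unif} follows from $F=\zeta^{k^2}G$, from $\zeta(s)\ge1/(s-1)$, and from
\[
-\zeta'(s)=\sum_{m=1}^\infty\log\Big(1+\frac1m\Big)\sum_{n>m}\frac1{n^s}
\le\sum_{m=1}^\infty\frac1m\cdot\frac{m^{1-s}}{s-1}=\frac{\zeta(s)}{s-1}.
\]

Like the methods of \cite{RuS, RaS, HS}, the argument is not tied to the $t$-aspect. Let $q$ be a large prime and $x=q^{1/8}$. Replace $n^{-it}$ by $\chi(n)$, and set $\langle f\rangle=\frac1{q-1}\sum_{\chi\ne\chi_0}f(\chi)$, the sum being over characters modulo $q$. Orthogonality gives \eqref{even}, and hence Lemma 2. By the P\'olya--Vinogradov inequality, $L(\frac12,\chi)=\sum_{\ell\le q^{3/2}}\chi(\ell)\ell^{-1/2}+O(q^{-1/4}\log q)$ for $\chi\neq\chi_0$. For $m\le x^2$ and $n\le x$, the solutions of $\ell m\equiv n\pmod q$ with $\ell m\ne n$ exceed $q^{3/4}$ and lie in one residue class. Therefore
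\[
\big\langle L(\tfrac12,\chi)\chi(m)\overline\chi(n)\big\rangle
=\mathbf 1_{m\mid n}\sqrt{m/n}+O(q^{-1/4}\log q).
\]
Lemma 1 follows as before, now with the error term $O(Zq^{-1/16}\log q)$. We recover in this way the bound $\sum_{\chi\ne\chi_0}|L(\frac12,\chi)|^{2k}\gg_kq(\log q)^{k^2}$ for every real $k>1$.

\end{document}
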